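# MALL proof equivalence is Logspace-complete: a proof by comparing branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two cut-free proofs in unit-free multiplicative-additive linear logic are equivalent exactly when any two branches, one from each proof, that disagree somewhere also disagree at a &. This condition can be checked directly on the proof trees. It gives a short proof of Bagnol's theorem that proof equivalence is Logspace-complete, using neither decision trees nor any theorem about proof nets.

## 1. Introduction

Let MALL⁻ be cut-free, unit-free multiplicative-additive linear logic, with atomic axioms and an explicit exchange rule.

**Theorem (Bagnol [2]).** *Proof equivalence is Logspace-complete under uniform AC⁰ reductions, both for MALL⁻ and for its intuitionistic fragment with connectives ⊸ and ⊕.*

Equivalence can mean equality modulo rule commutations, as in [1], or equality in every denotational model, as in [2]. We prove the theorem for both definitions.

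**Previous work.** The simplest proof I know of is that of [2], which corrects the hardness argument of [1]. Its upper bound has five steps.

1. It quotes the canonicity theorem of van Glabbeek and Hughes [7, Theorem 1]: two proofs are equal modulo commutations if and only if they have the same proof net in the sense of [9].
2. It defines, by a six-case induction on proofs, a binary decision tree for every pair of atom occurrences.
3. It proves, using two further inductive lemmas, that these families of trees are equivalent exactly when the proof nets are equal.
4. It constructs the trees in logarithmic space.
5. It decides equivalence of decision trees in logarithmic space and composes the two algorithms.

**What is new.** The theorem is Bagnol's. This paper simplifies its proof in two ways.

- Steps 2–5 are replaced by a criterion on pairs of branches of the original proofs (Lemma 1) and a search through those pairs. The criterion has a three-sentence proof, and the algorithm builds no intermediate representation. One argument covers the classical and intuitionistic systems.
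- Step 1 is proved directly by one short induction (Section 5), so the difficulty is not passed to a citation. A reader who accepts [7], as [2] does, can skip that induction.

The lower bound is a minor variant of Bagnol's, which follows a suggestion of Heijltjes. We use only two outside facts, both also used in [2]: the Logspace-completeness of the problem ORD [3], and, for the semantic definition, the standard validity of rule commutations in categorical models.

**Sources of ideas.** Slices are due to Girard [4, 5], and the &-choices of a branch correspond to his monomial weights. The criterion applies to proofs themselves the "compatible leaves" test that Bagnol applies to decision trees. It also resembles coherence of chronicles in ludics [6]. Moving a rule to the bottom of a proof is the usual strategy for canonicity, and the word "ready" is borrowed from [8].

## 2. Definitions

### Proofs

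Formulas are built from literals a, a^⊥ using the *multiplicatives* ⊗, ⅋ and the *additives* &, ⊕. The rules are

$$
\frac{}{a^\perp,a}\qquad
\frac{\Gamma,A,B}{\Gamma,A⅋B}\qquad
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\otimes B}\qquad
\frac{\Gamma,A_i}{\Gamma,A_1\oplus A_2}\qquad
\frac{\Gamma,A\quad\Gamma,B}{\Gamma,A\,\&\,B}
$$

and the exchange rule ex(i,j), which swaps the formulas in positions i and j. As in [2], a proof is given as a tree, by its nodes and edges, with each node labelled by a rule and its conclusion.

View the conclusion Γ of a proof as a syntax forest, and call its nodes *occurrences*. Tracing a formula down through the proof names it as an occurrence of Γ. Exchanges matter only for this naming. Once formulas are named, we regard sequents as sets and ignore exchanges. A logical rule *acts on* its principal formula, and an axiom acts on both of its literals.

### Equivalence

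Regard a ⅋ rule, a ⊕ rule, or a ⊗ rule with a fixed proof of one premise as a unary operation on proofs. Let U and V range over these operations. The *rule commutations* are

$$
\begin{aligned}
U(V\pi)&\sim V(U\pi),\\
U(\&(\pi_1,\pi_2))&\sim \&(U\pi_1,U\pi_2),\\
\&_x(\&_y(\pi_1,\pi_2),\&_y(\pi_3,\pi_4))&\sim \&_y(\&_x(\pi_1,\pi_3),\&_x(\pi_2,\pi_4)),
\end{aligned}
$$

whenever both sides are proofs and the two rules act on different formulas of the conclusion. These are the usual commutations [7, Tables 2 and 3], with their left-right variants. *Equivalence* ∼ is the congruence they generate. Section 6 shows that it agrees with the semantic definition.

### Branches and slices

A *branch* is a path from the conclusion of a proof to an axiom. It acts on each occurrence at most once, and it makes the following *choices*:

- at each additive it acts on, the child that appears in the next sequent;
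- at each literal of its axiom, the other literal.

We treat a branch as the partial function on occurrences given by its choices. Two partial functions *disagree at x* if both are defined at x and their values differ.

A *valuation* v chooses a child of every & in Γ. A branch *follows* v if it does not disagree with v. The branches of π that follow v form the *slice* of π at v. Equivalently, the slice keeps only the premise selected by v at each & rule.

In a slice, every side formula of a rule passes to exactly one premise, and axioms have no side formulas. Hence:

> **(L)** A slice acts on each occurrence at most once. It acts on precisely the roots of Γ, both children of each multiplicative it acts on, and the chosen child of each additive it acts on.

The choices in a slice therefore form a partial function

$$
\pi(v)=\bigcup\{\,p : p\text{ is a branch of }\pi\text{ that follows }v\,\}.
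$$

## 3. The upper bound

Let π and ρ prove Γ. A *conflict* is a branch of π and a branch of ρ that disagree somewhere, but not at any &.

For example, a proof of a^⊥ & a^⊥, a ⊕ a computes a Boolean function. Each branch reads an input at the & and gives an output at the ⊕. A conflict is a pair of branches with the same input and different outputs.

**Lemma 1.** *There is no conflict if and only if π(v) = ρ(v) for every valuation v.*

*Proof.* Two branches follow a common valuation exactly when they disagree at no &. So there is no conflict exactly when, for every v, the partial functions π(v) and ρ(v) disagree nowhere. If they disagree nowhere, then (L) shows, starting from the roots of Γ, that they have the same domain, and so they are equal. ∎

The next lemma is a form of the canonicity theorem of [7]. It is proved in Section 5.

**Lemma 2.** *π ∼ ρ if and only if π(v) = ρ(v) for every valuation v.*

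Thus **two proofs of the same sequent are equivalent if and only if they have no conflict.**

**Algorithm.** Reject if the conclusions differ. Otherwise loop over the axioms p of π and q of ρ. For each pair, loop over the occurrences x of Γ and test whether the branches ending at p and q disagree at x. Reject if some pair disagrees somewhere but at no &. Otherwise accept.

The loops use three pointers and two bits. To find the choice of a branch at x, walk from its axiom to the conclusion, looking for a rule that acts on x. To name a formula met on this walk, trace its position down to the conclusion, keeping only the current proof node and a position in that node's sequent. Each tracing step is index arithmetic determined by one rule.

The algorithm thus uses a constant number of pointers and counters, so it runs in logarithmic space. Checking that the inputs are trees of valid rule instances also takes logarithmic space.

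## 4. The lower bound

An instance of ORD is a directed path through the vertices 1, …, n, given by its edges, together with two vertices f and s. The question is whether f precedes s on the path. Etessami [3] proved that ORD is Logspace-complete under quantifier-free projections, hence under uniform AC⁰ reductions. We may assume f ≠ s.

Fix a proof θ of

$$
a,a,a,a,a,\ \ a\multimap a\multimap a\multimap a\multimap a\multimap b\ \vdash\ b,
$$

or of its one-sided form in MALL⁻. Label the vertex f with ex(1,2), the vertex s with ex(2,3), and every other vertex with ex(4,5). None of these rules changes the written sequent. Form two proofs:

- π is θ followed by these n exchanges in the order of the path.
- ρ is θ followed by the same exchanges in numerical order, increasing or decreasing so that f comes before s.

This is a uniform AC⁰ construction. The tree π consists of the input edges, with θ attached at the vertex that has no incoming edge. The labels and the tree ρ require only comparisons and increments of vertex numbers.

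The transposition (4 5) commutes with (1 2) and (2 3), which do not commute with each other. If f precedes s, the two stacks of exchanges perform the same permutation, so π and ρ are identical once formulas are named. Otherwise the permutations differ. Then some a in the sixth formula has different axiom partners in π and ρ, so π ≁ ρ by Lemma 2. This proves hardness for both systems.

## 5. Proof of Lemma 2

A commutation only reorders the rules within each slice, so it preserves every π(v).

For the converse, we use the following consequence of the definition of a slice.

> **(R)** Let ρ′ be an immediate subproof of ρ, with conclusion Γ′. Extend a valuation v′ of Γ′ to a valuation v of Γ, selecting ρ′ if the last rule is a &. Then ρ′(v′) is the restriction of ρ(v) to the occurrences of Γ′.

Call a root x of Γ *ready* in ρ in each of these cases:

- x is a ⅋ or a &.
- x is a ⊕, and all the ρ(v) make the same choice at x.
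- x is a ⊗, and ρ has a *splitting* at x.

A splitting colours the left child of x red, its right child blue, and every other root red or blue. Subformulas inherit their colour. We require that no axiom joins different colours, and that the restriction of ρ(v) to each colour depends only on the restriction of v to that colour.

We need four observations.

**(i)** Readiness and splittings depend only on the function v ↦ ρ(v), since every axiom lies in some slice. In particular, commutations preserve them.

**(ii)** If the last rule is logical, its principal formula is ready. For a ⊗, colour each formula according to its premise.

**(iii)** If x is ready and the last rule acts elsewhere, then x is ready in each immediate subproof containing it, with the same choice or the inherited colours. This follows from (R).

**(iv)** If ρ has a splitting at x and its last rule acts on x, then the two premises consist of the red and the blue formulas respectively.

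To prove (iv), suppose a premise contains both colours. If a two-coloured sequent is not an axiom, its rule has a side formula whose colour differs from that of the principal formula. A premise containing that side formula also contains a child of the principal formula, so it is again two-coloured. Continuing upwards, we reach a two-coloured axiom, which is impossible.

We now prove two statements together, by induction on the number of occurrences in Γ.

> **(A)** If x is ready in ρ, then ρ is equivalent to a proof whose last rule acts on x.
>
> **(B)** If π(v) = ρ(v) for all v, then π ∼ ρ.

*Proof of (A).* Since x is compound, ρ is not an axiom. Suppose its last rule acts on y ≠ x. By (iii) and induction, we may assume that every immediate subproof containing x ends with a rule acting on x. One commutation moves this rule below the rule on y. Only three cases have a side condition to check.

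- **x is a ⊕ and y is a &.** The two rules on x must choose the same child. They do, because x is ready.

- **x is a ⊗ and y is a ⅋.** The children of y must lie in the same premise of the rule on x. They do by (iv), because they have the same colour.

- **x is a ⊗ and y is a &.** Say y is red. By (iv), both rules on x have the same blue premise. We need the proofs τ₁ and τ₂ of that premise to be equal. By (R), τᵢ(v) is the blue part of ρ(v) when v selects the i-th child of y. Since y is red, this part does not depend on i. So τ₁ ∼ τ₂ by (B) for the smaller blue sequent, and we may replace τ₂ by τ₁.

*Proof of (B).* If π is an axiom, then ρ is the same axiom. Otherwise let the last rule of π act on x. By (ii) and (i), x is ready in ρ. By (A), we may assume that the last rule of ρ also acts on x.

The two last rules have the same premises. This is automatic for ⅋ and &. For ⊕ it holds because the choices at x agree. For ⊗ it follows from (iv), applied to the splitting given by π. By (R) and induction, corresponding immediate subproofs are equivalent. Hence π ∼ ρ. ∎

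**Remark.** Lemma 2 can instead be deduced from [7]. The proof net of π records, for each slice, its set of axiom links. By (L), a slice acts on an occurrence exactly when that occurrence contains a linked literal, so the links determine all the choices. Moreover, if π(v) = ρ(w), then the &-choices of ρ(w) agree with v, so ρ(w) = ρ(v). Thus the proof nets are equal exactly when π(v) = ρ(v) for all v.

## 6. The other formulations

### The intuitionistic system

Read Γ ⊢ C as Γ^⊥, C, with A ⊸ B = A^⊥ ⅋ B. The right and left rules for ⊸ become ⅋ and ⊗. The right and left rules for ⊕ become ⊕ and &. The formulas that arise are *outputs* O and *inputs* I:

$$
O::=a\mid I⅋O\mid O\oplus O,\qquad I::=a^\perp\mid O\otimes I\mid I\,\&\,I.
$$

Every provable sequent of inputs and outputs has exactly one output, since this holds for axioms and each rule preserves it. So every MALL⁻ proof of an intuitionistic sequent is intuitionistic. This includes all intermediate proofs in a chain of commutations. Sections 3–5 therefore apply unchanged.

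### The semantic definition

Rule commutations hold in every categorical model, as do the identifications made by ignoring exchanges after naming. These are standard consequences of naturality, symmetric monoidal coherence and the universal property of (co)products; see [10] for the interpretation.

For the converse, it suffices to separate inequivalent proofs in one model. We use sets and relations, which model both systems, and the familiar device of giving distinct labels to distinct axioms (compare [11]).

Interpret literals by ℕ, multiplicatives and commas by cartesian product, and additives by disjoint union. Starting from the roots, a point of ⟦Γ⟧ chooses a child of each additive it reaches and a number for each literal it reaches. An axiom denotes the diagonal. The rules ⊗, &, ⊕ and ⅋ denote product, disjoint union, injection and rebracketing. Hence a point lies in ⟦π⟧ exactly when, for some v, it makes the additive choices of π(v) and gives equal numbers to the two literals of each axiom in that slice.

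Suppose ⟦π⟧ = ⟦ρ⟧ and fix v. Take a point arising from π(v) that gives different numbers to different axioms. It also arises from some ρ(w). Then ρ(w) has the same additive choices as π(v). It also has the same axiom partners, because each number used occurs on exactly two literals. So ρ(w) = π(v). Its &-choices therefore agree with v, which gives ρ(v) = ρ(w) = π(v). By Lemma 2, π ∼ ρ.

This completes the proof of the theorem for both systems and both definitions of equivalence. ∎
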